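\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title{The heterotic G$_2$ system over uniruled threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hermitian metric and a volume form on a projective threefold $X$ define a G$_2$-structure on the circle bundle of $K_X$. We prove that such a structure can solve the heterotic G$_2$ system, with instantons pulled back from $X$, if and only if $X$ is uniruled. The solutions are exact, use two $\SU(2)$ instantons and have characteristic holonomy in $\SU(3)$. They exist for arbitrarily small $\alpha'$ at fixed non-zero cosmological constant, and their limit as $\alpha'\to0$ can be prescribed. For a class of threefolds containing all Fano threefolds, the second instanton is a metric connection on the tangent bundle.
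\end{abstract}

\section{Introduction}

This paper gives a necessary and sufficient condition for solving the heterotic G$_2$ system on a large class of 7-manifolds with characteristic holonomy in $\SU(3)$.

The system governs supersymmetric heterotic compactifications to three dimensions \cite{FI,OLS}. Its difficult equation is the Bianchi identity, which couples the torsion of a G$_2$-structure to two instantons. Compact solutions are known on nilmanifolds and other homogeneous spaces \cite{FIUV,OG,BFM} and on torus bundles over K3 surfaces and orbifolds \cite{CGT,FGM}. In these cases the identity becomes algebraic or scalar. Recently, Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT} found solutions near torsion-free G$_2$-structures carrying an acyclic instanton with vanishing anomaly class.

Our starting point is the work of Galdeano and Stecker \cite{GS}, who approach the system through reduced characteristic holonomy. Their exact solutions have an anti-de Sitter radius which shrinks with the string parameter $\alpha'$. For holonomy $\SU(3)$ their connections give only approximate solutions in the sense of \cite{LS}, and the transverse geometry has to be K\"ahler--Einstein.

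Let $X$ be a connected smooth complex projective threefold and let $\pi\colon M\to X$ be the circle bundle of $K_X$. A Hermitian metric $\omega$ and a volume form $\mu$ on $X$ determine a G$_2$-structure $\varphi(\omega,\mu)$ on $M$, see \eqref{eq:phi}. Locally this is the shape of the AdS$_3$ backgrounds with four supersymmetries described by Beck, Gutowski and Papadopoulos \cite{BGP}. Recall that $X$ is \emph{uniruled} if it is covered by rational curves.

\begin{thm}\label{thm:A}
The heterotic G$_2$ system has a solution on $M$ of the form $\varphi(\omega,\mu)$, with instantons pulled back from $X$, if and only if $X$ is uniruled.
\end{thm}

Any such solution satisfies two conditions that do not involve the instantons, and we call the structures satisfying them \emph{adapted} (Definition \ref{def:adapted}). They have $\tau_0=\frac67$, exact $\tau_1$ and characteristic holonomy in $\SU(3)$. There is one for every balanced metric of positive anticanonical degree, so they form an infinite-dimensional family. Exact solutions turn out to be dense in it.

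\begin{thm}\label{thm:B}
Let $X$ be uniruled and $0<\gamma<1$. For every $\varphi$ in a $C^\infty$-open and dense set of adapted structures, and every large integer $k$, there is a smooth solution
\[
[(M,\varphi_k),(V_k,A_k),(W_k,\Theta_k),H_k]\qquad\text{with}\qquad \alpha'=k^{-2}\,.
\]
Here $\varphi_k$ is adapted, $A_k$ and $\Theta_k$ are $\SU(2)$ instantons pulled back from $X$, and $\varphi_k\to\varphi$ in $C^{1,\gamma}$.
\end{thm}

In supergravity, and in \cite{GS}, the second instanton lives on the tangent bundle. A cohomological condition is enough to arrange this.

\begin{thm}\label{thm:C}
Suppose in addition that some ample line bundle $L$ satisfies $c_1(L)^2\in c_1(X)\cup H^2(X,\Q)$. Then in Theorem \ref{thm:B} one can take $\Theta_k$ to be a metric connection on $TM$. This applies to every Fano threefold.
\end{thm}

In particular, no K\"ahler--Einstein metric is needed. Nor does the construction perturb a known solution, since $\dd H$ is unrestricted for the limit $\varphi$. The main step is Theorem \ref{thm:bundles}, which produces rank two Hermitian Yang--Mills bundles of large charge whose Chern--Weil forms have a prescribed weak limit. Each bundle is a dilute gas of small instantons along a curve of high degree, and the gas holds a given background metric in place.

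Several ingredients are borrowed. The curves come from the quantitative transversality of Donaldson and Auroux \cite{D96,D99,Au}. The bundles are monads of ADHM type \cite{ADHM}, and Y.~Li \cite{Li} has used monad metrics as approximate solutions in complex dimension three. Cancelling an obstruction by orienting many small instantons is an idea of Taubes \cite{Ta}. The mass created by many small obstacles is familiar from homogenization \cite{CM}.

Section \ref{sec:system} recalls the system. Section \ref{sec:su3} describes adapted structures and shows that they are generically non-degenerate. The instantons are built in Section \ref{sec:inst}, and the three theorems are proved in Section \ref{sec:solve}. Section \ref{sec:concl} discusses what remains open. Appendix \ref{app} contains the estimates on holomorphic sections.

\section{The heterotic G$_2$ system}\label{sec:system}

Let $\varphi$ be a G$_2$-structure on a compact 7-manifold and $\psi=*\varphi$. Its torsion classes are defined by
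\[
\dd\varphi=\tau_0\,\psi+3\,\tau_1\wedge\varphi+*\tau_3\,,\qquad \dd\psi=4\,\tau_1\wedge\psi+*\tau_2\,.
\]
As in \cite{GS}, we call $\varphi$ \emph{conformally coclosed} when $\tau_2=0$. By \cite{FI} there is then exactly one G$_2$-connection with skew torsion, the \emph{characteristic connection} $\nabla^g+\frac12H$, where
\begin{equation}\label{eq:H}
H=\tfrac16\tau_0\,\varphi-\tau_1\lrcorner\,\psi-\tau_3=\tfrac76\tau_0\,\varphi-*(\dd\varphi-4\,\tau_1\wedge\varphi)\,.
\end{equation}
A connection with curvature $F$ is a \emph{G$_2$-instanton} if $F\wedge\psi=0$.

\begin{defi}
Let $\alpha'>0$. A \emph{solution to the heterotic G$_2$ system} is a quadruple $[(M,\varphi),(V,A),(W,\Theta),H]$ in which $\varphi$ is conformally coclosed, $H$ is given by \eqref{eq:H}, $A$ and $\Theta$ are metric G$_2$-instantons on Euclidean vector bundles $V$ and $W$, and
\begin{equation}\label{eq:Bianchi}
\dd H=\frac{\alpha'}4\big(\tr_\R F_A\wedge F_A-\tr_\R F_\Theta\wedge F_\Theta\big)\,.
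\end{equation}
\end{defi}

\begin{rem}
For $W=TM$ these are exact solutions in the sense of \cite{GS}. For general $W$ they are solutions in the sense of \cite{SGLS,CGMT}, with compact structure group. Adding a trivial flat summand to $W$ changes nothing.
\end{rem}

\section{Characteristic holonomy SU(3)}\label{sec:su3}

We first reduce the system to equations on $X$, and then study the linearization of $\dd H$. We write $\Lambda_\omega$ for the trace with $\Lambda_\omega\omega=3$, and $\Delta_\omega=\Lambda_\omega\ddb$. We fix an ample line bundle $L$ with a metric of curvature $iF_L=2\pi\kappa$, where $\kappa$ is a K\"ahler form.

\subsection{Adapted structures}

Let $M=(K_X\setminus0)/\R_+$ and let $\xi$ generate the circle action with period $2\pi$. A volume form $\mu$ gives the norm $|\Upsilon|^2=i\Upsilon\wedge\bar\Upsilon/8\mu$ on $K_X$ and identifies $M$ with the unit circle bundle. The tautological form $\Omega_0$ and the Chern connection form $\eta$ satisfy
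\[
\dd\Omega_0=i\eta\wedge\Omega_0\,,\qquad \dd\eta=\rho:=-\ddb\log\mu\,,\qquad [\rho]=2\pi c_1(X)\,.
\]
Given a Hermitian metric $\omega$, define $w$ by $\omega^3/6=e^{2w}\mu$ and put $\Omega=\Omega_++i\Omega_-=e^w\Omega_0$. The G$_2$-structure $\varphi(\omega,\mu)$ is
\begin{equation}\label{eq:phi}
\varphi=\eta\wedge\omega+\Omega_+\,,\qquad \psi=\tfrac12\omega^2-\eta\wedge\Omega_-\,.
\end{equation}

\begin{defi}\label{def:adapted}
We call $\varphi(\omega,\mu)$ \emph{adapted} if $\Psi:=e^{-w}\omega^2$ is closed and $\Lambda_\omega\rho=1$.
\end{defi}

These are the conditions of \cite[Section 2.4.1]{BGP}. We derive what we need in our conventions.

\begin{prop}\label{prop:torsion}
The structure $\varphi(\omega,\mu)$ is adapted if and only if it is conformally coclosed and $\dd H$ is pulled back from $X$. In that case $\tau_0=\frac67$, $4\tau_1=\dd w$, the characteristic holonomy lies in $\SU(3)$, and
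\begin{equation}\label{eq:dH}
\dd H=\rho^2-2\,\ddb\omega\,.
\end{equation}
\end{prop}

\begin{proof}
We have $\dd\psi=\frac12\dd(\omega^2)-\dd w\wedge\eta\wedge\Omega_-$. Comparing types, $\tau_2=0$ if and only if $\dd(\omega^2)=\dd w\wedge\omega^2$, and then $4\tau_1=\dd w$. Assume this. Then
\[
\dd\varphi-\dd w\wedge\varphi=\rho\wedge\omega-\eta\wedge(\dd\omega-\dd w\wedge\omega)-\eta\wedge\Omega_-\,,
\]
and wedging with $\varphi$ gives $7\tau_0=2\Lambda_\omega\rho+4$. The transverse Hodge star satisfies
\[
*(\rho\wedge\omega)=(\Lambda_\omega\rho)\,\omega-\rho\,,\qquad *\Omega_-=-\Omega_+\,,\qquad *(\dd\omega-\dd w\wedge\omega)=i(\partial-\bar\partial)\omega\,,
\]
the last because $\dd\omega-\frac12\dd w\wedge\omega$ is primitive. So \eqref{eq:H} becomes
\[
H=\eta\wedge\rho+i(\partial-\bar\partial)\omega+t\,(2\eta\wedge\omega-\Omega_+)\,,\qquad t=\tfrac13(1-\Lambda_\omega\rho)\,.
\]
Hence $\xi\lrcorner\,\dd H=t\,\Omega_--2\,\dd(t\omega)$, which by type vanishes only for $t=0$. When $t=0$ we get \eqref{eq:dH}. Moreover $\xi$ is then a unit Killing field with $\xi\lrcorner H=\dd\eta$, so it is parallel for the characteristic connection.
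\end{proof}

\begin{prop}\label{prop:param}
The assignment $\varphi\mapsto\Psi$ is a bijection from adapted structures to closed positive $(2,2)$-forms with $c_1(X)\cdot[\Psi]>0$. Such forms exist if and only if $X$ is uniruled.
\end{prop}

\begin{proof}
For an adapted structure, $\rho\wedge\Psi=\frac13\omega\wedge\Psi>0$. Conversely, a positive $\Psi$ is the square of a unique Hermitian metric $\tilde\omega$ \cite{Mi}, and the pairs giving rise to $\Psi$ are
\begin{equation}\label{eq:u}
\omega=e^u\tilde\omega\,,\qquad \mu=e^{-u}\tilde\omega^3/6\,.
\end{equation}
The condition $\Lambda_\omega\rho=1$ reads $\Delta_{\tilde\omega}u+\tilde s=e^u$, where $\tilde s$ is the Chern scalar curvature of $\tilde\omega$. Since $\Psi$ is closed and of positive degree, there is $u_0$ for which $\Delta_{\tilde\omega}u_0+\tilde s$ is a positive constant. The functions $u_0\pm C$ are super- and subsolutions for large $C$, so a solution exists. It is unique by the maximum principle.

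The last statement is a theorem of Chiose, R\u asdeaconu and \c Suvaina \cite{CRS}: a Moishezon manifold is uniruled exactly when it has a balanced metric of positive total Chern scalar curvature.
\end{proof}

Let $E$ be a holomorphic $\SU(2)$ bundle on $X$ which is \emph{Hermitian Yang--Mills} (HYM), that is, $\Lambda_\omega F=0$. By \eqref{eq:phi} its pull-back is a G$_2$-instanton. We write $c(E)=\tr_\C(F\wedge F)/8\pi^2$ for the form representing $c_2(E)$. For two such bundles the Bianchi identity \eqref{eq:Bianchi} is
\begin{equation}\label{eq:red}
\rho^2-2\,\ddb\omega=4\pi^2\alpha'\big(c(E^+)-c(E^-)\big)\,.
\end{equation}

\subsection{Non-degenerate structures}

Following \cite{PPZ} we take $\Psi$ as the unknown, and we keep its cohomology class fixed. Write $\mu=e^f\mu_0$, so that $\rho=\rho_0-\ddb f$. By \eqref{eq:u}, $\omega$ is a pointwise function of $(\Psi,f)$. The derivative of $\Lambda_\omega\rho$ in $f$ is the invertible operator $1-\Delta_\omega$. Hence, near a smooth $\Psi$, the solution $f(\Psi)\in C^{3,\gamma}$ of $\Lambda_\omega\rho=1$ depends smoothly on $\Psi\in C^{1,\gamma}$. Its derivative at a smooth $\Psi$ is pseudodifferential of order $-2$. Note that
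\begin{equation}\label{eq:theta}
\dd H=\rho_0^2-\ddb\,\theta(\Psi)\,,\qquad \theta(\Psi)=2\omega+f(\rho_0+\rho)\,.
\end{equation}

Let $\mathcal Z$ be the space of exact real $(2,2)$-forms of class $C^{1,\gamma}$, and let $\Pi$ be the $L^2(\kappa)$-orthogonal projection onto it. By the $\partial\bar\partial$-lemma and the K\"ahler identities, $\Pi$ is pseudodifferential of order zero. At a covector with $(1,0)$-part $\zeta$, its symbol projects onto the 4-dimensional space $Y_\zeta=i\zeta\wedge\bar\zeta\wedge\Lambda^{1,1}_\R$. A real $(1,1)$-form $\chi$ satisfies $\ddb\chi=0$ if and only if $\Pi{*}\chi=0$. We set
\[
\mathcal N(\Psi)=\Pi{*}\theta(\Psi)\,,\qquad \mathcal D_\Psi=D\mathcal N(\Psi)\colon\mathcal Z\to\mathcal Z\,.
\]
We regard a real $(2,2)$-form $v$ as the Hermitian form $v(\zeta)=i\zeta\wedge\bar\zeta\wedge v/\mu_0$ on $(1,0)$-covectors.

\begin{lem}\label{lem:symbol}
The map $\mathcal N$ is the gradient of a functional. For smooth $\Psi$, the operator $\mathcal D_\Psi$ is symmetric and pseudodifferential of order zero. Its principal symbol on $Y_\zeta$ is $e^{-f}\Psi(\zeta)\,J_\zeta$, where $J_\zeta$ is invertible and independent of $\Psi$.
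\end{lem}

\begin{proof}
Consider the following variant of the dilaton functional of \cite{GRST}:
\[
I(\Psi,f)=\int_X\Big(\tfrac23\,\omega+f(\rho_0+\rho)\Big)\wedge\Psi\,.
\]
Its derivative in $f$ is $\int\dot f\,(2\rho-\frac23\omega)\wedge\Psi$, which vanishes at $f=f(\Psi)$. By \eqref{eq:u}, $\omega\wedge\Psi=(\tilde\omega^3/6\mu)\,\tilde\omega^3$, and the derivative of this expression in $\Psi$ is $3\omega\wedge\dot\Psi$. So $I(\Psi,f(\Psi))$ has derivative $\int\theta\wedge\dot\Psi$ and gradient $\mathcal N$. After an integration by parts its Hessian is $\int(2\dot\omega+2\dot f\rho)\wedge\dot\Psi$.

The terms containing $\dot f$ have lower order. The symbol is therefore the pointwise Hessian of $\frac23\omega\wedge\Psi$, which is a fixed positive multiple of $e^{-f}\det\Psi$. In a unitary basis starting with $\zeta$, the elements $y\in Y_\zeta$ are the Hermitian matrices with vanishing first row and column. The quadratic part of $\det(\Psi+y)$ is $\Psi(\zeta)$ times the determinant of the remaining $2\times2$ block of $y$. This determinant is a non-degenerate quadratic form on $Y_\zeta$.
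\end{proof}

Thus $\mathcal D_\Psi\Pi+1-\Pi$ is elliptic and self-adjoint. The kernel of $\mathcal D_\Psi$ is finite-dimensional and smooth, and $\mathcal D_\Psi$ is invertible when the kernel vanishes. In this case we call the structure \emph{non-degenerate}.

\begin{prop}\label{prop:generic}
Non-degenerate structures are $C^\infty$-open and dense among adapted structures.
\end{prop}

\begin{proof}
Openness is clear. In a given open set, choose $\Psi$ minimizing the dimension of the kernel of $\mathcal D=\mathcal D_\Psi$. This dimension is then constant nearby. Suppose that $0\ne v\in\ker\mathcal D$.

For smooth $y\in\mathcal Z$, denote the first two $t$-derivatives of $\mathcal D_{\Psi+ty}$ at $t=0$ by $\mathcal D'_y$ and $\mathcal D''_y$. We can extend $v$ to a smooth family with $\mathcal D_{\Psi+ty}v_t=0$. Differentiating twice and pairing with $v$ gives
\[
\langle\mathcal D''_yv,v\rangle=2\langle\mathcal D^{-1}\mathcal D'_yv,\mathcal D'_yv\rangle\,,
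\]
where $\mathcal D^{-1}$ is the inverse on the orthogonal complement of the kernel. Since $\mathcal N$ is a gradient, $\mathcal D'_yv=\mathcal D'_vy$ and $\langle\mathcal D''_yv,v\rangle=\langle\mathcal D''_vy,y\rangle$. As $y$ is arbitrary,
\[
\mathcal D''_v=2\,\mathcal D'_v\mathcal D^{-1}\mathcal D'_v\,.
\]
On principal symbols this says that $e^f/\Psi(\zeta)$ has vanishing second derivative in the direction $v$. With $z=v(\zeta)/\Psi(\zeta)$, that is
\[
2z^2-2\dot fz+\dot f^2+\ddot f=0\,.
\]
At each point of $X$ the continuous function $\zeta\mapsto z$ therefore takes at most two values, so it is constant. Thus $v=z\Psi$ for a function $z$ on $X$. From $\dd z\wedge\Psi=0$ we see that $z$ is constant. Since $v$ is exact and $\Psi$ is not, $v=0$, a contradiction.
\end{proof}

\section{Instantons with prescribed Chern--Weil form}\label{sec:inst}

In this section $X$ need not be uniruled. We fix a smooth Hermitian metric $\omega_*$.

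By a \emph{symplectic bundle} we mean a holomorphic bundle $S$ with a holomorphic symplectic form and a compatible Hermitian metric. It carries a parallel antilinear isometry $j$ with $j^2=-1$, and we define $c(S)$ as before. Examples are $U\oplus U^*$ for Hermitian holomorphic $U$, and holomorphic $\SU(2)$ bundles. A sequence $(S_k)$ of fixed rank is \emph{bounded} if $|\nabla^pF_{S_k}|\le C_pk^{1+p/2}$ for all $p\geq0$.

\begin{thm}\label{thm:bundles}
Let $(S_k)$ be a bounded sequence of symplectic bundles. There are $N\in\mathbb N$, constants $\delta,C>0$ and, for large $k$, rank two holomorphic bundles $E_k$ with trivial determinant and
\[
c_2(E_k)=c_2(S_k)+Nk^2c_1(L)^2\in H^4(X,\Z)\,,
\]
with the following property. For every $\omega$ with $\|\omega-\omega_*\|_{C^\gamma}\le\delta$, the bundle $E_k$ has an HYM metric of class $C^{2,\gamma}$, and
\[
|F|\le Ck\,,\qquad c(E_k)=c(S_k)+Nk^2\kappa^2+\dd Z\,,\qquad |Z|\le Ck^{3/2}\,.
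\]
The form $c(E_k)\in C^0$ depends continuously on $\omega$. For two sequences of equal rank, the same $N$ can be used.
\end{thm}

\subsection{Symplectic reduction}

We say that we work \emph{at scale $n$} when all norms, distances and traces are taken with respect to $n\omega_*$. A bundle is \emph{$\varepsilon$-flat} at scale $n$ if $|\nabla^pF|\le\varepsilon$ for $p\le2$. For any $\varepsilon$, the members of a bounded sequence are $\varepsilon$-flat at scale $mk$ once $m$ is large.

Let $\sigma$ be a nowhere vanishing holomorphic section of $S\otimes L^n$. Then $E=\sigma^\perp/\sigma$, where $\perp$ refers to the symplectic form, is a symplectic bundle of rank two less, and $c_2(E)=c_2(S)+n^2c_1(L)^2$. As a smooth bundle it is the orthogonal complement of $\sigma$ and $j\sigma$. If $P$ is the projection onto it, its Chern connection is $P\nabla P$, with curvature
\begin{equation}\label{eq:Gauss}
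F_E=PF_SP+b\wedge b^*+jb\wedge(jb)^*\,,\qquad b=P\nabla\sigma/|\sigma|\,.
\end{equation}
Here $b$ has type $(1,0)$. Suppose that, at scale $n$, $F_S$, $\sigma$, $\nabla\sigma$ and $|\sigma|^{-1}$ are bounded. Then the connection of $S$ differs by a bounded one-form from the direct sum connection on $L^{-n}\oplus E\oplus L^n$. The transgression formula gives
\begin{equation}\label{eq:trans}
c(E)=c(S)+n^2\kappa^2+\dd Z\,,\qquad Z\text{ bounded at scale }n\,.
\end{equation}
In the original metric the last condition means $|Z|\le Cn^{3/2}$.

\begin{prop}\label{prop:HYM}
There are $\varepsilon,\delta,C>0$ with the following property. Let $n$ be large and let $E_0$ be a holomorphic $\SU(2)$ bundle which is $\varepsilon$-flat at scale $n$. Then some reduction $E$ of $\C^2\oplus E_0$ has a $C^{2,\gamma}$ HYM metric for every $\omega$ with $\|\omega-\omega_*\|_{C^\gamma}\le\delta$. For this metric, $c(E)=c(E_0)+n^2\kappa^2+\dd Z$ with $|F|+|Z|\le C$ at scale $n$, and $c(E)\in C^0$ is continuous in $\omega$.
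\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:bundles} from Proposition \ref{prop:HYM}]
Suppose the rank of $S_k$ is at least $4$, and take $m$ large. Lemma \ref{lem:trans} gives bounded and uniformly transverse sections $\sigma_k$ of $S_k\otimes L^{mk}$. As the rank exceeds $\dim X$, transversality means that $|\sigma_k|$ is bounded below. All derivatives of $\sigma_k$ are bounded at scale $mk$ by elliptic regularity. By \eqref{eq:Gauss} the reductions again form a bounded sequence, and they satisfy \eqref{eq:trans}.

Repeat this until the rank is two, and then apply Proposition \ref{prop:HYM} with $n=mk$ for one more large $m$. The integer $N$ is the sum of the squares of the multipliers $m$. Each multiplier only has to be large enough, so the same ones serve for two sequences.
\end{proof}

\subsection{The family of connections $\nabla^\lambda$}

For the rest of the section we work at scale $n$, with $n$ large. Constants $c,C$ do not depend on $n$, $E_0$ or the parameters $\ell,R,\lambda$ below, unless a subscript says so.

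Applying Lemma \ref{lem:trans} twice, we find bounded holomorphic sections $s$ of $\C^2\otimes L^n$ and $e$ of $E_0\otimes L^n$ such that $s$ is uniformly transverse and $|s|+|e|\ge c$. Let $\Sigma$ be the curve $s=0$. In a unitary coframe, the matrix $B=\sum_a\nabla_as(\nabla_as)^*+|s|^2$ is uniformly positive. Give $\C^2$ the metric $h_1=(\det B)^{1/2}B^{-1}$. It has bounded derivatives and unit determinant. With respect to $h_1$ and its Chern connection,
\begin{equation}\label{eq:conf}
\Big|\Big(\sum\nolimits_a\nabla_as(\nabla_as)^*\Big)^\circ\Big|\le C|s|\,,
\end{equation}
where $\circ$ denotes the trace-free part.

For small $\lambda>0$, let $E$ be the reduction of $S=\C^2\oplus E_0$ by $\sigma=(s,\lambda e)$. We denote its metric by $h$ and its Chern connection by $\nabla^\lambda$. Put $r=|\sigma|$, which is comparable to $|s|+\lambda$. We regard endomorphisms of $E$ as endomorphisms of $S$, and write $q_0$ for the $\operatorname{End}E_0$ block of $q$.

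\begin{lem}\label{lem:curv}
We have $|\nabla P|\le C\lambda r^{-2}$, $|F_E|\le C\lambda^{-2}$ and $|\nabla F_E|\le C\lambda^{-3}$. Moreover
\[
i\Lambda_{\omega_*}F_E=K^\lambda+O(\varepsilon)\,,\qquad |K^\lambda|\le C\lambda^2r^{-3}\,.
\]
At each point, $K^\lambda$ is an $\SU(E_0)$-equivariant function of the $1$-jet of $e$. On $\{|s|\ge\ell\}$ this function has size and Lipschitz constant at most $C_\ell\lambda^2$, and $|K^\lambda-(K^\lambda_0)^\circ|\le C_\ell\lambda^3$.
\end{lem}

\begin{proof}
Let $\iota\colon\C^2\to E$ be the restriction of $P$. It commutes with $j$, so it is a multiple of an isometry. Evaluating on $s$ shows that the factor is $\lambda|e|/r$. We have $b=(\iota\nabla s+\lambda P\nabla e)/r$. This and \eqref{eq:Gauss} give the first three bounds, since each derivative costs at most a factor $C/r$.

In rank two, $vv^*+jv(jv)^*=|v|^2$. Hence \eqref{eq:Gauss} gives the stated decomposition with
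\[
K^\lambda=\iota\,(i\Lambda_{\omega_*}F_{h_1})\,\iota^*+2\Big(\sum\nolimits_ab_ab_a^*\Big)^\circ.
\]
The part of the second term that is quadratic in $\nabla s$ is $O(\lambda^2r^{-4}|s|)$, by \eqref{eq:conf} and because $\iota$ is conformal. All other terms are $O(\lambda^2r^{-3})$. Equivariance is clear from the formula. On $\{|s|\ge\ell\}$, each of $\iota$, $b$ and $P-(0\oplus1)$ is $\lambda$ times a smooth function of $\lambda$ and the jets. This gives the last claims, since $K^\lambda=PK^\lambda P$ is trace-free.
\end{proof}

Across $\Sigma$ the connection looks like an instanton of size $\lambda$. These instantons give trace-free endomorphisms a mass of order $\lambda$.

\begin{lem}\label{lem:mass}
There is $R_0$ such that, for small $\lambda$, every ball $B_{R_0}$ and every trace-free section $q$ of $\operatorname{End}E$,
\[
\lambda^2\int_{B_{R_0}}|q|^2\le C\int_{B_{R_0}}|\nabla^\lambda q|^2\,.
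\]
\end{lem}

\begin{proof}
First, $\Sigma$ meets every ball of some fixed radius. Indeed, if it misses $B_{t+1}$ then $|s|\ge c$ on $B_t$ by transversality. For the standard norm on $\C^2$, the form $n\kappa+\frac1{2\pi}\ddb\log|s|^2$ is pulled back from $\C\mathbb P^1$, so its square vanishes. Multiply this square by $n\kappa$ and by a cut-off function on $B_t$, and integrate by parts twice. The result is $t^6\le Ct^4$.

Next let $z\in\Sigma$ and dilate $B_\lambda(z)$ to unit size. As $\lambda\to0$, the section $\sigma/\lambda$ subconverges to a surjective linear map $\C^3\to\C^2$ paired with a non-zero constant. So $\nabla^\lambda$ subconverges to a pull-back of the charge one instanton on $\R^4$. Its curvature spans $\mathfrak{su}(2)$, so it has no non-zero parallel trace-free endomorphism. By Rellich's theorem,
\begin{equation}\label{eq:core}
\int_{B_\lambda(z)}|q|^2\le C\lambda^2\int_{B_\lambda(z)}|\nabla^\lambda q|^2\,.
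\end{equation}

Finally, on the unit ball of $\R^4$ the Sobolev inequality $\|v-\bar v\|_{L^4}\le C\|\nabla v\|_{L^2}$ implies
\[
\int_{B_1}v^2\le C\lambda^{-2}\int_{B_1}|\nabla v|^2+C\lambda^{-4}\int_{B_{c\lambda}}v^2\,.
\]
Apply this to $v=|q|$ on the slices transverse to $\Sigma$ in a box of fixed size, and bound the last term using \eqref{eq:core}. We get $\lambda^2\int_{\rm box}|q|^2\le C\int_{B_{R_0}}|\nabla^\lambda q|^2$. The Poincar\'e inequality for $|q|$ on $B_{R_0}$ finishes the proof.
\end{proof}

The error $K^\lambda$ has average size $\lambda^2$, the same order as the squared mass. To gain smallness we rotate the instantons against each other. For large $R$, partition $X$ into the Voronoi cells $Q$ of a maximal $R$-separated set. Each cell lies between concentric balls of radii $R/2$ and $R$. On the larger ball we trivialize $E_0$ in radial gauge, so that the connection form and its derivative are $O(\varepsilon R)$.

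\begin{lem}\label{lem:cancel}
Let $\ell>0$, let $R$ be large and let $\varepsilon\le R^{-2}$. Keeping the bounds on $e$ and $|s|+|e|$ up to a factor two, we can choose $e$ so that for every cell
\[
\Big|\int_{Q\cap\{|s|\ge\ell\}}K^\lambda_0\,\Big|\le C_\ell\,\lambda^2\,(R^{-1/4}+\lambda)\vol(Q)\,.
\]
\end{lem}

\begin{proof}
Start with any $e$ as above. Let $T$ be $\lambda^{-2}(K_0^\lambda)^\circ$ on $Q\cap\{|s|\ge\ell\}$, extended by zero to a coordinate cube of side $4R$. View $\SU(2)$ as the unit quaternions. As it is 2-connected, there is a smooth homotopy $\Gamma_t\colon(\R/2\pi\Z)^2\to\SU(2)$ from $\Gamma_0=1$ to $\Gamma_1(a,a')=e^{a\mathbf i}e^{a'\mathbf j}$. The mean of $\operatorname{Ad}\Gamma_1$ is the product of the projections onto two orthogonal axes, so it is zero.

For $p=1,2,\dots$ put $x^{(p)}=\frac{\pi p}{2R}(x_1,x_2)$. The matrices $\operatorname{Ad}\Gamma_1(x^{(p)})$ then involve disjoint sets of Fourier modes of the cube. By Bessel's inequality, some $p\le R^{1/2}$ satisfies
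\[
\Big|\int\operatorname{Ad}\Gamma_1(x^{(p)})\,T\,\Big|\le C_\ell R^{-1/4}\vol(Q)\,.
\]
For large $n$ the cells are close to convex polytopes. So there is a cut-off $\chi$ supported in $Q$, with first and second derivatives $O(R^{-1/2})$, which equals $1$ outside a fraction $O(R^{-1/2})$ of $Q$. Setting $g=\Gamma_\chi(x^{(p)})$ on each cell defines a section of $\SU(E_0)$ with $|\nabla g|+|\nabla^2g|\le CR^{-1/2}$.

By Lemma \ref{lem:dbar} there is a holomorphic section $e'$ within $CR^{-1/2}$ of $ge$ in $C^1$. At each point, its $1$-jet is within $CR^{-1/2}$ of $g$ applied to the $1$-jet of $e$. By the last part of Lemma \ref{lem:curv}, $e'$ has the required property.
\end{proof}

\subsection{Solving the Hermitian Yang--Mills equation}

\begin{proof}[Proof of Proposition \ref{prop:HYM}]
We choose $\ell$, $R$, $\lambda$ and then $\varepsilon,\delta$ at the end, and take $e$ from Lemma \ref{lem:cancel}. We rescale $\omega$ by $n$ as well and write $\nabla=\nabla^\lambda$. The mean curvature $K=i\Lambda_\omega F_E$ satisfies
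\begin{equation}\label{eq:K}
|K-K^\lambda|\le C(\varepsilon+\delta\lambda^{-2})\,.
\end{equation}

\emph{Step 1: a homotopy.} We look for a metric $h(e^q\cdot,\cdot)$ with $q$ Hermitian and trace-free. It is HYM when
\[
\mathcal K(q):=e^{q/2}\big(K+i\Lambda_\omega\bar\partial(e^{-q}\partial e^q)\big)e^{-q/2}
\]
vanishes. Let $\mathcal L=\frac i2\Lambda_\omega(\bar\partial\partial-\partial\bar\partial)$. We use the standard pointwise identities \cite{UY,Si}
\begin{align*}
\langle\mathcal Lq,q\rangle&=-\tfrac12\Delta_\omega|q|^2+|\partial q|^2\,,\\
\langle\mathcal K(q)-K,q\rangle&=-\tfrac12\Delta_\omega|q|^2+\Big\langle\tfrac{1-e^{-\ad q}}{\ad q}\,\partial q,\partial q\Big\rangle\,.
\end{align*}
By the first identity and the maximum principle, elements of $\ker\mathcal L$ are parallel. They vanish by Lemma \ref{lem:mass}. Since $\mathcal L$ has index zero, it is invertible.

For $|q|\le1$ we have $\mathcal K(q)=\frac{\sinh(\ad q/2)}{\ad q/2}\,\mathcal Lq+O(|\nabla q|^2+|K|)$. Hence the equation
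\begin{equation}\label{eq:homotopy}
(1-t)\,\mathcal Lq+t\,\mathcal K(q)=0\,,\qquad 0\le t\le1\,,
\end{equation}
can be written as $\mathcal Lq=\mathcal B_t(q,\nabla q)$, with $\mathcal B_0=0$ and $|\mathcal B_t|\le C(|\nabla q|^2+|K|)$. Its solutions with $|q|\le 1$ satisfy
\begin{equation}\label{eq:ineq}
-\Delta_\omega|q|^2+c|\nabla q|^2\le-2t\langle K,q\rangle\,.
\end{equation}

\emph{Step 2: derivative bounds.} Dilate balls of radius $\lambda$ to unit size. By Lemma \ref{lem:curv} the coefficients of the equation are then uniformly bounded. Let $\mathcal A$ be the supremum over these balls of $\|\nabla^2q\|_{L^p}$, for a large $p$. The $L^p$ estimate and the Gagliardo--Nirenberg inequality give $\mathcal A\le C(\|q\|_\infty\mathcal A+1)$. So there is $\varepsilon_0\in(0,1)$, independent of all the parameters, such that $\mathcal A\le C$ for solutions with $\|q\|_\infty\le\varepsilon_0$. Schauder estimates then give
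\begin{equation}\label{eq:C2}
\|q\|_{C^{2,\gamma}}\le C_\lambda\,.
\end{equation}

\emph{Step 3: a solution with $\|q\|_\infty\le\varepsilon_0$ has $\|q\|_\infty\le\varepsilon_0/2$.} Take coordinates $x$ centred at a maximum of $|q|$, in which $\omega$ is standard at the origin. Let $G$ be the fundamental solution of $-\Delta+a^2\lambda^2$ on $\C^3$, where $0<a\le1$ is fixed below. It is positive, decays exponentially and satisfies
\[
\int G=(a\lambda)^{-2}\,,\qquad G\le C|x|^{-4}\,,\qquad |\nabla G|\le C(|x|^{-1}+\lambda)\,G\,.
\]
Integrate \eqref{eq:ineq} against $G$, cut off at a large radius. By \eqref{eq:C2}, the errors from the cut-off and from the variable coefficients are as small as we like if first the radius and then $n$ are large. Writing $o(1)$ for them,
\[
\|q\|_\infty^2+c\int G|\nabla q|^2\le a^2\lambda^2\int G|q|^2+2\Big|\int G\langle K,q\rangle\Big|+o(1)\,.
\]
Away from the origin, $G$ is comparable to a constant on balls of radius $R_0$. Thus Lemma \ref{lem:mass} gives $\lambda^2\int G|q|^2\le C\int G|\nabla q|^2+C\lambda^2$, uniformly in $a$. Fixing $a$ small, we obtain
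\begin{equation}\label{eq:main}
\|q\|_\infty^2+\frac c2\int G|\nabla q|^2\le C\lambda^2+2\Big|\int G\langle K,q\rangle\Big|+o(1)\,.
\end{equation}
By \eqref{eq:K}, replacing $K$ by $K^\lambda$ costs $C_\lambda(\varepsilon+\delta)$. We split the remaining integral in two.

\emph{The region $|s|<\ell$.} Since $\Sigma$ has real codimension four, the integral of $\lambda^2r^{-3}$ over the part of a unit ball in this region is at most $C\lambda^2\ell$. So the set $|x|\ge2$ contributes at most $C\ell$. On $|x|\le2$ we use $\lambda^2r^{-3}\le C\lambda^{1/2}|s|^{-3/2}$ and $\int_{B_t}|s|^{-3/2}\le Ct^{9/2}$ for $t\le2$. Summing over dyadic shells gives a contribution of at most $C\lambda^{1/2}$.

\emph{The region $|s|\ge\ell$.} Here $|K^\lambda|\le C_\ell\lambda^2$. The cells meeting $|x|\le R^2$ contribute at most $C_{\ell,R}\lambda^2$. On each other cell we make three replacements.
\begin{itemize}
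\item We replace $\langle K^\lambda,q\rangle$ by $\langle K^\lambda_0,q_0\rangle$, at a total cost $C_\ell\lambda$.
\item We replace $G$ by a constant, at a total cost $C_\ell(R^{-1}+R\lambda)$.
\item We replace $q_0$ by its mean over the ball of radius $R$ around the cell. In radial gauge $|\dd q_0|\le|\nabla q|+C\lambda r^{-2}+C\varepsilon R$, and $r^{-2}$ has bounded integral over unit balls. By the $L^1$ Poincar\'e inequality the total cost is at most
\[
C_{\ell,R}\Big(\lambda^2\int G|\nabla q|+\lambda+\varepsilon\Big)\le\frac c4\int G|\nabla q|^2+C_{\ell,R}(\lambda+\varepsilon)\,.
\]
\end{itemize}
By Lemma \ref{lem:cancel}, what is left is at most $C_\ell(R^{-1/4}+\lambda)$. Altogether, \eqref{eq:main} yields
\[
\|q\|_\infty^2\le C\ell+C_\ell R^{-1/4}+C_{\ell,R}\,\lambda^{1/2}+C_{\ell,R,\lambda}(\varepsilon+\delta)+o(1)\,.
\]
Choosing in turn $\ell$, $R$, $\lambda$, then $\varepsilon$ and $\delta$, and finally $n$ large, we make the right-hand side less than $\varepsilon_0^2/4$.

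\emph{Step 4: conclusion.} Consider the compact maps $q\mapsto\mathcal L^{-1}\mathcal B_t(q,\nabla q)$ on the set of $q\in C^{1,\gamma}$ with $\|q\|_\infty<\varepsilon_0$ and $\|q\|_{C^{1,\gamma}}$ less than a large constant. By Steps 2 and 3 they have no fixed points on the boundary, and the map vanishes for $t=0$. The Leray--Schauder degree gives a solution for $t=1$.

Now $\lambda$ is fixed, so \eqref{eq:C2} bounds the curvature of the HYM connection and its difference from $\nabla^\lambda$. The connection of $h_1$ is likewise at bounded distance from the trivial one. Together with \eqref{eq:trans}, transgression gives the formula for $c(E)$.

By the second identity of Step 1 and the maximum principle, two HYM metrics differ by a parallel endomorphism. They therefore have the same form $c(E)$. This uniqueness and the compactness provided by \eqref{eq:C2} give continuity in $\omega$.
\end{proof}

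\section{Solving the heterotic G$_2$ system}\label{sec:solve}

We first write $\dd H$ exactly as a difference of Chern--Weil forms, without any instanton condition.

\begin{lem}\label{lem:background}
For every adapted structure there are bounded sequences $(S_k^\pm)$ of symplectic bundles of equal rank with
\[
4\pi^2\big(c(S_k^+)-c(S_k^-)\big)=k^2\,\dd H\,,\qquad c_2(S_k^-)=-k^2c_1(X)^2\,.
\]
\end{lem}

\begin{proof}
By compactness there are finitely many functions $g_l$, $l\ge1$, whose forms $\ddb g_l$ span $\Lambda^{1,1}_\R$ at every point. Write $-\omega/2\pi^2=\sum f_l\,\ddb g_l$ with smooth $f_l$. Put
\[
x_0^-=\rho/2\pi\,,\qquad x_0^+=0\,,\qquad x_l^\mp=\tfrac12\ddb(f_l\pm g_l)\,.
\]
By \eqref{eq:dH}, $\dd H/4\pi^2=\sum_{l\ge0}\big((x_l^-)^2-(x_l^+)^2\big)$. Each $x_l^\pm$ is the first Chern form of a Hermitian holomorphic line bundle $L_l^\pm$. Here $L_0^-=K_X^{-1}$, and the others are holomorphically trivial. The bundles $S_k^\pm=\bigoplus_l\big((L_l^\pm)^k\oplus(L_l^\pm)^{-k}\big)$ form bounded sequences and have $c(S_k^\pm)=-k^2\sum_l(x_l^\pm)^2$.
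\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:generic} we may take $\varphi$ non-degenerate, with data $\Psi_*,\omega_*,H_*$. Apply Theorem \ref{thm:bundles} to the sequences of Lemma \ref{lem:background}, with the same $N$, to obtain bundles $E_k^\pm$. Let $\mathcal U$ be a small closed ball around $\Psi_*$ in $\Psi_*+\mathcal Z$. For $\Psi\in\mathcal U$, equip $E_k^\pm$ with their HYM metrics for $\omega(\Psi)$ and set
\[
T_k(\Psi)=4\pi^2k^{-2}\big(c(E_k^+)-c(E_k^-)\big)-\dd H_*\,.
\]
The terms $Nk^2\kappa^2$ cancel. So $T_k$ is a real $(2,2)$-form, continuous in $\Psi$, and
\[
|T_k|\le C\,,\qquad T_k=\dd Z_k\,,\qquad |Z_k|\le Ck^{-1/2}\,.
\]

K\"ahler Hodge theory gives a real pseudodifferential operator $\mathcal G$ of order $-2$ with $\ddb\,\mathcal GT=T$ for exact $(2,2)$-forms $T$. For every $p<\infty$, the form $\mathcal GT_k$ is bounded in $W^{2,p}$ and is $O(k^{-1/2})$ in $W^{1,p}$. Hence it stays in a compact subset of $C^{1,\gamma}$ and tends to zero there, uniformly on $\mathcal U$. By \eqref{eq:theta}, the Bianchi identity \eqref{eq:red} with $\alpha'=k^{-2}$ is equivalent to
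\[
\mathcal N(\Psi)=\mathcal N(\Psi_*)-\Pi{*}\mathcal GT_k(\Psi)\,.
\]
Non-degeneracy makes $\mathcal N$ a local diffeomorphism at $\Psi_*$. For large $k$, applying $\mathcal N^{-1}$ to the right-hand side therefore defines a compact continuous map of $\mathcal U$ to itself. Schauder's theorem gives a fixed point $\Psi_k$. Moreover $\Psi_k\to\Psi_*$ in $C^{1,\gamma}$ and $f(\Psi_k)\to f(\Psi_*)$ in $C^{3,\gamma}$, so $\varphi_k\to\varphi$ in $C^{1,\gamma}$.

It remains to prove smoothness. Suppose $\Psi_k\in C^{m,\gamma}$ with $m\ge1$. The equations $\Lambda_\omega\rho=1$ and $\Lambda_\omega F=0$ put $f$ and the HYM metrics in $C^{m+2,\gamma}$. Expand $\ddb\omega$ in \eqref{eq:red} by the chain rule, and adjoin the derivative of $\dd\Psi_k=0$. This is a linear second order system for $\Psi_k$ with $C^{m,\gamma}$ coefficients and $C^{m-1,\gamma}$ right-hand side. Its symbol is injective by Lemma \ref{lem:symbol}. Hence $\Psi_k\in C^{m+1,\gamma}$, and the solution is smooth by induction.
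\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If the instantons are pulled back from $X$, then so is $\dd H$. The structure is then adapted by Proposition \ref{prop:torsion}, and $X$ is uniruled by Proposition \ref{prop:param}. Conversely, a uniruled $X$ has adapted structures by Proposition \ref{prop:param}, and Theorem \ref{thm:B} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $\pi^*c_1(X)=0$, we can replace $L$ by a power so that $\pi^*c_1(L)^2=0$ in $H^4(M,\Z)$.

On a closed oriented 6-manifold the Wu formula gives $w_4=w_2^2$. So $c_2(X)-c_1(X)^2=2y$ for an integral Hodge class $y$. By Voisin's theorem \cite{Vo}, integral Hodge classes of degree four on a uniruled threefold are algebraic. A curve $Y$ has $c_1(\mathcal O_Y)=0$ and $c_2(\mathcal O_Y)=-[Y]$. Hence some class in the Grothendieck group of $X$ has $c_1=0$ and $c_2=y$. Every vector bundle is a quotient of a sum of powers of $L$, so this class is the difference of a vector bundle $U$ and a sum of powers of $L$. It follows that $c_2(U\oplus U^*)-2y$ is a multiple of $c_1(L)^2$.

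In the proof of Theorem \ref{thm:B}, add $U\oplus U^*$ with a fixed metric to both $S_k^+$ and $S_k^-$. Its Chern--Weil form cancels in $T_k$, so the proof is unchanged. Now
\[
\pi^*c_2(E_k^-)=\pi^*(2y)=\pi^*c_2(X)\,.
\]
Thus the spin bundles $\pi^*E_k^-\oplus\R^3$ and $TM=\pi^*TX\oplus\R$ have the same class $p_1/2$. This class classifies rank 7 spin bundles over a 7-manifold, because $\pi_i(\mathrm{Spin}(7))=0$ for $i\le6$, $i\ne3$, and $p_1/2$ generates $H^4(B\mathrm{Spin}(7),\Z)$. So the two bundles are isomorphic, and hence isometric. An isometry carries the instanton to a metric connection on $TM$ and preserves both $F\wedge\psi=0$ and $\tr_\R F\wedge F$.

For a Fano threefold take $L=K_X^{-1}$.
\end{proof}

\begin{ex}
Let $X$ be K\"ahler--Einstein and Fano, with $\mu=\omega^3/6$ and $\omega=3\rho$. This structure is adapted. Up to scale and finite covers, these are the regular $(\alpha,\delta)$-Sasaki manifolds with $\delta=\frac32\alpha$, on which \cite{GS} finds approximate solutions. By Theorem \ref{thm:C} and a diagonal argument, each of them is a limit of exact solutions with $W=TM$, $\alpha'\to0$ and $\tau_0$ fixed.
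\end{ex}

\begin{ex}
Let $X$ be the blow-up of $\C\mathbb P^3$ at $m\ge1$ points. Multiplication by $c_1(X)$ is an isomorphism $H^2(X,\Q)\to H^4(X,\Q)$, so Theorem \ref{thm:C} applies. The double cover of $M$ is simply connected with $b_2=m$, and the solutions lift to it.
\end{ex}

\section{Conclusion and outlook}\label{sec:concl}

For the structures \eqref{eq:phi}, with instantons coming from the base, solvability of the heterotic G$_2$ system is a birational property of $X$. Two $\SU(2)$ instantons suffice. The ratio of the anti-de Sitter radius to the string length grows like $k$, and the Bianchi identity places no restriction on the limiting adapted structure.

The curvatures of $A_k$ and $\Theta_k$ are $O(\alpha'^{-1/2})$. They are small in string units, but $\Theta_k$ is not a small perturbation of a connection built from $\varphi$. Theorem \ref{thm:C} thus shows how much freedom remains when $\Theta$ is only required to be an instanton. We have not imposed quantization of $H$, and we make no claim about higher order corrections in $\alpha'$.

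Several questions remain open. One is whether the cohomological condition in Theorem \ref{thm:C} can be removed. Another is to allow orbifold bases and irregular Reeb flows. Finally, our instantons rely on a transverse complex structure, so the method does not decide whether every closed spin 7-manifold carries a solution.

\appendix

\section{Holomorphic sections}\label{app}

The following results are versions of those in \cite{D96,Au}. We include the arguments because the constants must be uniform over all $\varepsilon$-flat bundles. We work at scale $n$, with $n$ large. The Hermitian holomorphic bundle $S$ is $\varepsilon$-flat, with $\varepsilon$ small, and constants depend on $S$ only through its rank.

\begin{lem}\label{lem:dbar}
Every $\bar\partial$-closed $(0,1)$-form $v$ with values in $S\otimes L^n$ can be written as $v=\bar\partial u$ with
\[
(|u|+|\nabla u|)(x)\le C\sup_y\,e^{-c\,d(x,y)}\,(|v|+|\nabla v|)(y)\,.
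\]
\end{lem}

\begin{proof}
For the metric $n\kappa$, the Bochner--Kodaira formula gives $\Box\ge c$ on $(0,1)$-forms. Take $u=\bar\partial^*\Box^{-1}v$. Coercivity survives conjugation by $e^{-c'd(x,\cdot)}$ for small $c'$. So the $L^2$ norm of $\Box^{-1}v$ with this weight is bounded by that of $v$. Balls of radius $t$ have volume at most $Ct^6$, and interior elliptic estimates near $x$ give the claim.
\end{proof}

A section is \emph{$\nu$-transverse} if, wherever $|\sigma|<\nu$, the derivative $\nabla\sigma$ has a right inverse of norm less than $1/\nu$. We use Donaldson's local theorem \cite[Theorem 12]{D99}. It states that for a holomorphic map $F$ from a ball in $\C^3$ to $\C^m$ with $|F|\le1$, and for small $t>0$, there is $|y|\le t$ such that $F-y$ is $t\log(1/t)^{-p}$-transverse on a fixed smaller ball. The exponent $p$ depends only on the dimensions.

\begin{lem}\label{lem:trans}
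For every $t_0>0$ there is $\nu>0$ such that each holomorphic section of $S\otimes L^n$ with $|\sigma|\le1$ is within $t_0$ in $C^1$ of a $\nu$-transverse holomorphic section.
\end{lem}

\begin{proof}
Around a point $x$, multiply a radial gauge frame of $S$ by the local Gaussian section of $L^n$, and cut off at a large fixed radius. The $\bar\partial$ of these sections is small in $C^1$. Lemma \ref{lem:dbar} corrects them to holomorphic sections which are $O(e^{-c\,d(x,\cdot)})$ in $C^1$ and form a frame with bounded inverse on a ball of fixed size.

Cover $X$ by smaller balls centred on a net. For large $D$, split the net into $O(D^6)$ classes, each $D$-separated. Suppose the section is $\nu_i$-transverse on the balls of the first $i$ classes, where $\nu_0$ is small compared with $t_0$. At each point of the next class, express the section in the frame above and apply the local theorem with $t=c\nu_i$. Add all the resulting perturbations.

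The earlier balls remain $\nu_i/2$-transverse. On each new ball its own perturbation gives transversality $ct\log(1/t)^{-p}$, while the others contribute at most $Cte^{-cD}$. So we can take $\nu_{i+1}=c\nu_i\log(1/\nu_i)^{-p}$, provided $e^{-cD}$ is much smaller than $\log(1/\nu_i)^{-p}$. The recursion gives $\log(1/\nu_i)=O(D^7)$ for all $i=O(D^6)$, so this holds for a large fixed $D$. The sizes of the perturbations decrease geometrically, and their sum is less than $t_0$.
\end{proof}

\end{document}
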